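\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\mlbdim}{\underline{\dim}_{MB}}

\title{Pinned distances in Ahlfors regular sets by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short counting proof of Shmerkin's box-counting estimate for the pinned distance sets of subsets of discrete Ahlfors regular sets of exponent $s>1$ in the plane. It uses no ergodic theory, entropy or Fourier analysis, and quotes no earlier result. The constants are effective, and the exponent in the bound for the exceptional pins does not depend on the regularity constant. The same two lemmas also prove Shmerkin's theorem on the distances between two sets, in its later and stronger form for Hausdorff dimension.
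\end{abstract}

\maketitle

\section{Introduction and main results}

The distance set problem, which originates in Falconer's paper \cite{Falconer85}, asks how large
\[
\dist(A,B)=\{|x-y|:x\in A,\ y\in B\}
\]
must be when $A=B$ is a planar set of Hausdorff dimension greater than $1$. Its pinned version asks the same about $\dist(x,A)=\dist(\{x\},A)$, for a suitable $x\in A$. Positive length was obtained above dimension $4/3$ by Wolff \cite{Wolff99}, and above $5/4$, with a pin, by Guth, Iosevich, Ou and Wang \cite{GIOW20}. A solution of the unpinned problem was recently announced in \cite{OpenAI26}; see also the Fourier-analytic account in \cite{ILLLR26}.

Regular sets have been studied by other means. A nonzero measure $\mu$ is \textbf{$(s,C)$-Ahlfors regular} if $C^{-1}r^s\le\mu(B(x,r))\le Cr^s$ whenever $x\in\supp\mu$ and $0<r\le1$, and a set carrying such a measure is given the same name. Orponen \cite{Orponen17} used entropy to prove that planar Ahlfors regular sets with $s\ge1$ have distance sets of packing dimension $1$. For $s>1$, Shmerkin \cite{Shmerkin17} obtained a pinned estimate at a single scale, which survives passing to subsets. His proof goes through a limiting CP-process and the projection theorem of \cite{HochmanShmerkin12}. Later work weakened the regularity hypothesis and strengthened the conclusion, using multiscale entropy estimates \cite{Shmerkin19,KeletiShmerkin19,ShmerkinWang25}, Kolmogorov complexity \cite{FiedlerStull23} or Fourier analysis \cite{Liu26}, together with radial projection theorems.

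The purpose of this note is to show that the main theorem of \cite{Shmerkin17} needs none of these tools. As in that paper, $E\subset\R^2$ is called \textbf{discrete $(s,C)$-Ahlfors regular at scale $2^{-N}$} if
\[
C^{-1}2^{(N-k)s}\le|E\cap B(x,2^{-k})|\le C2^{(N-k)s}\qquad(x\in E,\ k=0,\ldots,N-1).
\]
We write $\cN(F,r)$ for the number of cells of the grid of side $r$ that meet $F$.

\begin{theorem}\label{thm:pinned}
Let $s>1$, $C>1$, $t\in(0,1)$ and
\[
0<\e<(1-t)(1-1/s).
\]
There is an effective $N_0=N_0(s,C,t,\e)$ with the following property. If $N\ge N_0$ and $A\subset[0,1]^2$ is contained in a discrete $(s,C)$-Ahlfors regular set at scale $2^{-N}$, then
\[
\big|\{x\in A:\cN(\dist(x,A),2^{-N})<2^{tN}\}\big|\le2^{(s-\e)N}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{Shmerkin17}, where $\e$ also depends on $C$ and the proof gives no value for $N_0$.

The second main result of \cite{Shmerkin17}, Theorem 1.4 there, says that $\dist(A,B)$ has modified lower box-counting dimension $1$ if $A,B\subset\R^2$ are Borel sets, $\hdim(A)>1$, and $B$ is Ahlfors regular with $s>1$. Since $\hdim\le\mlbdim$, it follows from the next statement.

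\begin{theorem}\label{thm:two-sets}
Let $A,B\subset\R^2$ be Borel sets. Suppose that $\hdim(A)>1$, and that $\mu(B)>0$ for some $(s,C)$-Ahlfors regular measure $\mu$ with $s>1$. Then $\hdim(\dist(x,B))=1$ for some $x\in A$.
\end{theorem}

Theorem \ref{thm:two-sets} is a special case of \cite[Theorem 1.1]{Shmerkin19}, so only its proof is new. We do not treat the extension to weakly regular measures in \cite[Theorem 5.1]{Shmerkin17}.

Here is the idea behind Theorem \ref{thm:pinned}. Put $\delta=2^{-N}$, and divide the range between $1$ and $\delta$ into a \emph{bounded} number $n$ of steps of ratio $\eta=\delta^{1/n}$. For a typical direction $v$ and a typical $y\in A$, the tube through $y$ orthogonal to $v$, of length $\eta^{k-1}$ and width $\eta^k$, meets $A$ in $O_n(\eta^{1-s})$ squares of side $\eta^k$. This holds for all $k\le n$ at once, by Markov's inequality. Inside a cone of aperture $\eta$ about $v$, an annulus of width $\delta$ centred at the vertex stays within these tubes. Multiplying the $n$ bounds, we see that it contains only $O_n(\delta^{1-s})$ typical points. It remains to find a vertex in $A$ whose cone contains many typical points, and the first point of the most populated strip parallel to $v$ will do.

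The general strategy, which is to linearize the distance map at many scales and to choose a pin lying in a good direction, is that of \cite{Orponen17,Shmerkin17}. It builds on \cite{PeresShmerkin09,HochmanShmerkin12}. Directions that are good for a given point at all scales appear in \cite{Shmerkin19,KeletiShmerkin19}. Our tube count is a variant of Orponen's multiplicity function from projection theory (see \cite[Notation 2.1]{Orponen24} and \cite{OrponenShmerkin23}), and its average is estimated as in Kaufman's proof of Marstrand's theorem \cite{Kaufman68}. The simplification comes from two places. First, we bound the content of each annulus directly, so that submultiplicativity of covering numbers replaces the multiscale entropy inequality. Second, one use of the pigeonhole principle replaces the conical density lemmas of \cite{Shmerkin17} and the radial projection theorems of the later papers.

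Section \ref{sec:prelim} contains notation and a standard covering estimate, and Section \ref{sec:counting} the two counting lemmas. We prove Theorem \ref{thm:pinned} in Section \ref{sec:pinned} and Theorem \ref{thm:two-sets} in Section \ref{sec:two-sets}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $s$, $C$ and any subscripts. An \textbf{$r$-square} is a half-open cell of the planar grid of side $r$. Normalized arc length on $S^1$ is denoted by $\gamma$, and $v^\perp$ is $v$ rotated by a right angle. For $y\ne x$ we put $\sigma(y,x)=(y-x)/|y-x|$. We use the one-sided cones
\[
X(x,\eta,v)=\{y\ne x:|\sigma(y,x)-v|\le\eta\}.
\]
Throughout, $s>1$ and $\delta=2^{-N}$ with $N\ge1$.

\subsection{Ahlfors regularity and covering numbers}
Regularity enters only through the following two upper bounds.

\begin{lemma}\label{lem:regular}
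Let $\mu$ be either an $(s,C)$-Ahlfors regular measure, or $\delta^s$ times counting measure on a discrete $(s,C)$-Ahlfors regular set at scale $\delta$. Let $A\subset[0,1]^2\cap\supp\mu$. Then, for every $y\in\R^2$,
\begin{align}
\mu(B(y,R))&=O(R^s)&&(\delta\le R\le3),\label{eq:mass}\\
\cN(A\cap B(y,R),r)&=O((R/r)^s)&&(\delta\le r\le1,\ R\ge r).\label{eq:cover}
\end{align}
\end{lemma}

\begin{proof}
In both cases, a ball centred in $\supp\mu$ with radius $\rho\in\{1,\frac12,\ldots,2\delta\}$ has mass within a factor $C$ of $\rho^s$. Covering $B(y,R)\cap\supp\mu$ by $O(1)$ such balls, with $\rho$ comparable to $R$, gives \eqref{eq:mass}. In \eqref{eq:cover} we may assume $R\le1$, because $A$ lies in a ball of radius $1$. Choose a point of $A\cap B(y,R)$ in each $r$-square that meets this set. The balls of radius $2r$ about these points have mass $\Omega(r^s)$, have bounded overlap, and lie in $B(y,3R)$. Now apply \eqref{eq:mass}.
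\end{proof}

\section{Counting squares in tubes and annuli}\label{sec:counting}

In this section $A\subset[0,1]^2$ satisfies \eqref{eq:cover}, $n$ is a positive integer, and $\eta=\delta^{1/n}$. For $y\in\R^2$ and $v\in S^1$, define
\begin{align*}
T_k(y,v)&=\{z:|z-y|<2\eta^{k-1},\ |v\cdot(z-y)|<3\eta^k\},\\
m(y,v)&=\sum_{k=1}^n\cN(A\cap T_k(y,v),\eta^k).
\end{align*}
Since the inequalities are strict, $m$ is lower semicontinuous, and hence Borel. We first show that it is small on average.

\begin{lemma}\label{lem:tubes}
There is $K=K(s,C)$ such that, for every $y\in\R^2$,
\[
\int m(y,v)\,d\gamma(v)\le Kn\,\eta^{1-s}.
\]
\end{lemma}

\begin{proof}
Fix $k$ and put $r=\eta^k$. In each $r$-square $D$ that meets $A\cap B(y,2r/\eta)$, choose a point $z_D$ of this set. Let $j(D)$ be the least integer $j\ge0$ with $|z_D-y|<2^jr$, so that $2^{j(D)}<4/\eta$. By \eqref{eq:cover}, there are $O(2^{js})$ squares with $j(D)=j$. If such a square meets $T_k(y,v)$, then $|v\cdot(z_D-y)|<5r$, and this confines $v$ to a set of measure $O(2^{-j})$. As $s>1$, we get
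\[
\int\cN(A\cap T_k(y,v),r)\,d\gamma(v)=O\Big(\sum_{1\le2^j<4/\eta}2^{j(s-1)}\Big)=O(\eta^{1-s}).
\]
Sum over $k$.
\end{proof}

Next we show that $m$ controls the part of a thin annulus that lies in a narrow cone.

\begin{lemma}\label{lem:annuli}
Let $x\in\R^2$, $L>0$ and $G\subset A$, and assume that $\dist(x,G)$ lies in an interval of length $\delta$. Suppose that for each $y\in G$ there is $v\in S^1$ with
\[
m(y,v)\le L\quad\text{and}\quad G\subset X(x,\eta,v).
\]
Then $\cN(G,\delta)\le4L^n$.
\end{lemma}

\begin{proof}
Let $y\in G$, and let $v$ be the corresponding direction. For $z\in G$, the formula for a difference of squares gives
\[
|z-x|-|y-x|=w\cdot(z-y),\qquad\text{where }w=\frac{(z-x)+(y-x)}{|z-x|+|y-x|}.
\]
The vector $w$ is a convex combination of $\sigma(z,x)$ and $\sigma(y,x)$. Hence $|w-v|\le\eta$, and
\[
|v\cdot(z-y)|\le\delta+\eta|z-y|.
\]
Let $1\le k\le n$, and let $D$ be the $\eta^{k-1}$-square containing $y$. If $z\in G\cap D$, then $|z-y|<2\eta^{k-1}$, and so $|v\cdot(z-y)|<\delta+2\eta^k\le3\eta^k$. Thus $G\cap D\subset A\cap T_k(y,v)$, which gives $\cN(G\cap D,\eta^k)\le L$.

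This applies to every $\eta^{k-1}$-square that meets $G$, so $\cN(G,\eta^k)\le L\,\cN(G,\eta^{k-1})$. Since $\cN(G,1)\le4$ and $\eta^n=\delta$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:pinned}}\label{sec:pinned}

As in \cite{Shmerkin17}, it suffices to find one good pin in every large subset.

\begin{prop}\label{prop:one-pin}
Let $s,C,t,\e$ and $A$ be as in Theorem \ref{thm:pinned}, with $N$ large in terms of $s,C,t,\e$. If $|A|\ge\delta^{\e-s}$, then $\cN(\dist(x,A),\delta)\ge\delta^{-t}$ for some $x\in A$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:pinned}, given Proposition \ref{prop:one-pin}]
Let $A_0$ be the set counted in the theorem. Every $x\in A_0$ satisfies $\cN(\dist(x,A_0),\delta)\le\cN(\dist(x,A),\delta)<\delta^{-t}$. Applying the proposition to $A_0$, we see that $|A_0|<\delta^{\e-s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one-pin}]
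Fix $n$ so large that
\[
\kappa:=(1-t)(1-1/s)-\e-1/n>0,
\]
and put $\eta=\delta^{1/n}$, $R=\delta^{(1-t)/s}$ and $L=2Kn\,\eta^{1-s}$.

\smallskip
\emph{The direction.} Summing Lemma \ref{lem:tubes} over $y\in A$, we find $v\in S^1$ with $\sum_{y\in A}m(y,v)\le L|A|/2$. Then
\[
A'=\{y\in A:m(y,v)\le L\}
\]
contains at least half of the points of $A$.

\smallskip
\emph{The pin.} Cover $[0,1]^2$ by $O(1/(\eta R))$ strips parallel to $v$, of width $\eta R/2$. One of them meets $A'$ in a set $S$ with
\[
|S|=\Omega(\eta R|A|)=\Omega(\delta^{1-t-s-\kappa}).
\]
Let $x$ be a point of $S$ at which $v\cdot x$ is smallest, and let $F=S\setminus B(x,R)$. By \eqref{eq:mass}, the ball $B(x,R)$ contains only $O((R/\delta)^s)=O(\delta^{1-t-s})$ points of $A$. So, for large $N$,
\begin{equation}\label{eq:F}
|F|=\Omega(\delta^{1-t-s-\kappa}).
\end{equation}
Moreover, $F\subset X(x,\eta,v)$. Indeed, let $y\in F$ and write $\sigma(y,x)=av+bv^\perp$. Then $a\ge0$ by the choice of $x$, and $|b|\le\eta/2$ because $x,y$ lie in the same strip and $|y-x|\ge R$. Hence $1-a\le1-a^2=b^2\le|b|$, and $|\sigma(y,x)-v|\le2|b|\le\eta$.

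\smallskip
\emph{The distances.} Let $I$ be an interval of length $\delta$. Lemma \ref{lem:annuli} applies to $G=\{y\in F:|y-x|\in I\}$. Each $\delta$-square contains $O(1)$ points of $A$ by \eqref{eq:mass}, so
\[
|G|=O(L^n)=O\big((2Kn)^n\delta^{1-s}\big).
\]
Comparing this with \eqref{eq:F}, we conclude that
\[
\cN(\dist(x,A),\delta)\ge\cN(\dist(x,F),\delta)=\Omega\big((2Kn)^{-n}\delta^{-t-\kappa}\big).
\]
This is at least $\delta^{-t}$ when $N$ is large.
\end{proof}

\begin{remark}
The proof only requires $2^{\kappa N}$ to exceed a constant multiple of $1+(2Kn)^n$. For example, with $\e=(1-t)(s-1)/(2s)$ and $n=\lceil2/\e\rceil$ we have $\kappa\ge\e/2$, and we may take $N_0=O(\e^{-2}\log(1/\e))$.
\end{remark}

\section{Distances between two sets}\label{sec:two-sets}

When the pin must come from a second set, the strip argument is not available. We replace it by a qualitative form of Orponen's radial projection theorem \cite{Orponen19}. We include a short proof of this form, which draws on the method of \cite{MattilaOrponen16,Orponen18}.

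Write $I_1(\lambda)=\iint|x-y|^{-1}\,d\lambda(x)\,d\lambda(y)$ and $P_v(x)=v^\perp\cdot x$. We use the classical $L^2$ form of Marstrand's theorem \cite[Theorem 9.7]{Mattila95}: if $\lambda$ is a compactly supported finite measure on $\R^2$ with $I_1(\lambda)<\infty$, then the image measure $P_v\lambda$ has a density for almost every $v$, and $\int\|P_v\lambda\|_2^2\,d\gamma(v)<\infty$.

\begin{lemma}\label{lem:radial}
Let $\mu,\nu$ be compactly supported finite measures on $\R^2$ with $I_1(\mu),I_1(\nu)<\infty$, and let $Z\subset\R^2\times S^1$ be $(\mu\times\gamma)$-null. Then $(y,\sigma(y,x))\notin Z$ for $(\mu\times\nu)$-almost every $(y,x)$.
\end{lemma}

\begin{proof}
The diagonal is $(\mu\times\nu)$-null, since $\nu$ has no atoms. The lower semicontinuous function
\[
h(y,v)=\sup_{r>0}\,r^{-1}\nu\{x:|P_v(y-x)|<r\}
\]
is twice the Hardy--Littlewood maximal function of $P_v\nu$, evaluated at $P_v(y)$. By Cauchy--Schwarz and the maximal inequality in $L^2(\R)$,
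\[
\int h\,d(\mu\times\gamma)=O\Big(\int\|P_v\mu\|_2\,\|P_v\nu\|_2\,d\gamma(v)\Big)<\infty.
\]

Let $U\supset Z$ be open, and let $\Delta>0$ bound the diameter of $\supp\mu\cup\supp\nu$. Suppose that $y\in\supp\mu$, $x\in\supp\nu$ and $(y,\sigma(y,x))\in U$. For small $r$, every $v$ with $|v-\sigma(y,x)|<r/\Delta$ satisfies both $(y,v)\in U$ and $|P_v(y-x)|<r$. Therefore
\[
\liminf_{r\downarrow0}\,r^{-1}\gamma\{v:(y,v)\in U,\ |P_v(y-x)|<r\}\ge\frac1{\pi\Delta}.
\]
Integrating in $(y,x)$, and using Fatou's lemma and Fubini's theorem, we obtain
\[
(\mu\times\nu)\{(y,x):(y,\sigma(y,x))\in U\}\le\pi\Delta\int_Uh\,d(\mu\times\gamma).
\]
As $h$ is integrable and $Z$ is null, the right-hand side can be made arbitrarily small by the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two-sets}]
After translating both sets and shrinking $B$, we may assume that $B$ is a compact subset of $[0,1]^2\cap\supp\mu$ with $\mu(B)>0$. Since $s>1$, we have $I_1(\mu|_B)<\infty$. By Frostman's lemma, some compact subset of $A$ carries a probability measure $\nu$ with $I_1(\nu)<\infty$.

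Let $m_{n,N}$ be the function $m$ of Section \ref{sec:counting} for the set $B$, with $\delta=2^{-N}$ and $\eta=2^{-N/n}$. Call $(y,v)$ \emph{good} if, for each $n$,
\begin{equation}\label{eq:good}
m_{n,N}(y,v)\le N^2\eta^{1-s}
\end{equation}
for all sufficiently large $N$. For fixed $y$, $n$ and $N$, Lemma \ref{lem:tubes} shows that \eqref{eq:good} fails on a set of directions of measure at most $Kn/N^2$. By Borel--Cantelli and Fubini, $(\mu|_B\times\gamma)$-almost every pair is good. Lemma \ref{lem:radial} and Fubini then provide $x\in A$ such that $(y,\sigma(y,x))$ is good for $\mu$-almost every $y\in B$.

Fix $n$. There are $N_1$ and a Borel set $B'\subset B\setminus\{x\}$ with $\mu(B')>0$ such that \eqref{eq:good} holds with $v=\sigma(y,x)$ for all $y\in B'$ and $N\ge N_1$. Let $N\ge N_1$, and let $I$ be an interval of length $\delta=2^{-N}$. Divide $S^1$ into $O(1/\eta)$ arcs of length at most $\eta$, and split $\{y\in B':|y-x|\in I\}$ according to the arc containing $\sigma(y,x)$. Lemma \ref{lem:annuli} applies to each piece, with $v=\sigma(y,x)$ and $L=N^2\eta^{1-s}$. Every $\delta$-square has mass $O(\delta^s)$ by \eqref{eq:mass}, so
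\[
\mu\{y\in B':|y-x|\in I\}=O(\eta^{-1}L^n\delta^s)=O(N^{2n}\delta^{1-1/n}).
\]
The mass distribution principle, applied to the image of $\mu|_{B'}$ under $y\mapsto|y-x|$, gives $\hdim(\dist(x,B))\ge1-1/n$. The pin $x$ does not depend on $n$, so the theorem follows.
\end{proof}

\end{document}
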